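\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Spec}{Spec}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\begin{document}

\title[Normal crossing exceptional divisors.]{Normal crossing varieties as exceptional divisors of isolated singularities.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14B05, 14D15, 14E15.}

\begin{abstract}
Koll\'ar asked which projective varieties are exceptional divisors of resolutions of isolated singularities. We consider normal crossing varieties, and resolutions that blow up an ideal supported at the singular point. In every dimension we give a complete answer when the anticanonical class is nef. This determines the divisors that occur over log canonical points with all discrepancies equal to $-1$. For an arbitrary normal crossing variety we reduce the question to the existence of one thickening of explicit order.
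\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the converse of resolution of singularities. Let $E$ be a connected projective variety with normal crossing singularities. We call $E$ \emph{exceptional} if there are a normal variety $X$, a point $x\in X$ and an ideal with zero set $\{x\}$ whose blow up $\pi\colon Y\to X$ is smooth and has $\pi^{-1}(x)_{\mathrm{red}}\cong E$. We want to decide from $E$ alone whether it is exceptional.

For curves the answer is classical. Any configuration can be embedded in a smooth surface with any self-intersection numbers, and it contracts exactly when the intersection matrix is negative definite~\cite{Mu61},~\cite{Gr62}. Cycles of rational curves give the cusp singularities in this way. In higher dimensions a smooth $E$ is exceptional over a cone, and Tsuchihashi~\cite{Ts83} constructed cusps whose exceptional divisors are unions of toric varieties.

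The general question was raised by Koll\'ar~\cite{Ko11}. He showed that $E$ is always an exceptional divisor if $Y$ is allowed to be singular, and this was enough to produce links with arbitrary fundamental group~\cite{KK14}. For smooth $Y$ the main difficulty is to embed $E$ as a divisor at all. Examples of K.~Fujita~\cite{Fu12a},~\cite{Fu12b} show that the evident conditions on normal bundles do not suffice for this, and Koll\'ar notes in~\cite[Section 2]{Ko12} that no necessary and sufficient conditions are known. The same problem arises for surfaces in Calabi--Yau threefolds, in the work of Jefferson, Katz, Kim and Vafa~\cite{JKKV18} and of Katz and Nam~\cite{KaNa22}. Nam~\cite{Na23} solved it by explicit constructions for most of the surfaces with two components listed in~\cite{JKKV18}.

There are two necessary conditions. Let $E_1,\dots,E_m$ be the components of $E$, let $Z$ be its singular locus and let $T^1(E)=\mathcal{E}xt^1(\Omega_E,\OO_E)$. The normal bundle $L=\OO_Y(E)|_E$ must satisfy $L|_Z\cong T^1(E)$. We call a line bundle with this property \emph{admissible}. It determines classes $N_1,\dots,N_m$ on the normalization of $E$, which are those of the $\OO_Y(E_i)$ if $Y$ exists (see section 2). Write $N(a)=\sum a_iN_i$. The second condition is that $-N(a)$ be ample for some positive integers $a_i$. We then call $L$ \emph{negative}. Our main result is that nothing else is needed if $-K_E$ is nef.

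\begin{theorem}\label{main}
Let $E$ be a connected projective normal crossing variety. Assume that $-K_E$ is nef or, more generally, that $-(K_E+\Delta)$ is nef for some normal crossing boundary $\Delta$. Then $E$ is exceptional if and only if it has a negative admissible line bundle. Every such line bundle occurs as $\OO_Y(E)|_E$, with $Y$ projective.
\end{theorem}

The dimension and the dual complex of $E$ are arbitrary, and its components may cross themselves. We now go through the contents of the sections.

Section 3 describes the thickenings of $E$. These are the spaces that look locally like a divisor $\sum\beta_iE_i$ in a smooth variety, with its logarithmic structure. An admissible line bundle gives one with all $\beta_i=1$.

Section 4 treats the obstructions to enlarging a thickening. The bundle $L^{-1}$ need not be nef, so we do not pass from $kE$ to $(k+1)E$. We add one component at a time, as in Laufer's computation sequences on surfaces~\cite{La72}, and we stay next to a ray in the direction of $a$. The distance to the ray is a fractional boundary on each stratum, and the logarithmic Akizuki--Nakano theorem for $\QQ$-divisors kills every obstruction group. Akizuki--Nakano vanishing on the strata was used by Tziolas~\cite{Tz09} to kill the obstructions to smoothing normal crossing Fano varieties.

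Section 5 algebraizes the resulting formal neighborhood. This proves Theorem~\ref{main}, and also the next criterion, which makes no assumption on $K_E$. The number $\lambda$ in it always exists.

\begin{theorem}\label{general}
Let $E$ be a connected projective normal crossing variety, and let $L$ be an admissible line bundle with $-N(a)$ ample, where $a\in\ZZ_{>0}^m$. Let $\lambda\ge0$ be a rational number such that $-(K_E+\lambda N(a))$ is nef. Then $E$ is exceptional with normal bundle $L$ if and only if it has a thickening with normal bundle $L$ and multiplicities $\lfloor\lambda a_i\rfloor+1$.

In particular, $E$ is exceptional if $\lambda a_i<1$ for all $i$. This is the case if $-L$ and $-(K_E+L)$ are both ample.
\end{theorem}

Section 6 computes the canonical class of $X$, with the following outcome.

\begin{theorem}\label{canonical}
Let $E$ be a connected projective normal crossing variety.
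\begin{enumerate}
\item $E$ is exceptional over a log canonical point, with $K_Y+E=\pi^*K_X$, if and only if $\omega_E$ is torsion and $E$ has a negative admissible line bundle.
\item If $E$ is exceptional over a Gorenstein point, with $K_Y=\pi^*K_X$, then $\omega_E$ is admissible and negative. The converse holds if $-(K_E+\Delta)$ is nef for some normal crossing boundary $\Delta$. It also holds if the $a_i$ can be chosen with $a_i\le2a_j$ whenever $E_i$ meets $E_j$.
\end{enumerate}
\end{theorem}

In the same section we determine the multiplicities with which a normal crossing Fano variety can be the special fiber of a degeneration with regular total space (Theorem~\ref{fibers}).

We do not know whether the converse in Theorem~\ref{canonical}(2) holds without one of the two extra assumptions. Nor do we treat contractions for which $-N(a)$ is only nef, which are allowed in~\cite{JKKV18}.

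Section 7 contains two exceptional varieties, and a surface which shows that the assumption on $K_E$ cannot be dropped from Theorem~\ref{main}.

\section{Preliminaries.}

We work over $\CC$. Local statements refer to the analytic topology, and we use GAGA without comment. From now on $E$ is connected, reduced and projective, of pure dimension $d\ge1$.

Let $\Delta=\sum\delta_l\Delta_l$, where the $\Delta_l$ are effective Cartier divisors on $E$ and $\delta_l\in[0,1]\cap\QQ$. We say that $E$ has \emph{normal crossings}, and that $\Delta$ is a \emph{normal crossing boundary}, if a neighborhood of every point can be identified with a neighborhood of the origin in
\[
\{x_1\cdots x_r=0\}\subset\CC^{d+1}
\]
so that $\sum\Delta_l$ is defined by $x_{r+1}\cdots x_t$, and each $\Delta_l$ by the product of some of these factors. Such an identification is a \emph{chart}. The subspaces $\{x_b=0\}$, $b\le t$, are the \emph{branches}. Up to order they do not depend on the chart. For $b\le r$ we let $E_{i(b)}$ be the component that contains the $b$-th branch. If no boundary is mentioned then $\Delta=0$.

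The ideal $I_Z$ of the singular locus is generated by the functions
\[
\hat x_b=\prod_{c\le r,\ c\ne b}x_c\qquad(b\le r),
\]
and $T^1(E)$ is a line bundle on $Z$.

Let $\tilde E_j$ be the normalization of $E_j$. For $i\ne j$ let $D_{ij}\subset\tilde E_j$ be the reduced preimage of $E_i$. Given an admissible $L$, we define a divisor class $N_i$ on $\tilde E=\coprod\tilde E_j$ by
\[
N_i|_{\tilde E_j}=D_{ij}\quad(j\ne i),\qquad N_i|_{\tilde E_i}=L|_{\tilde E_i}-\sum_{j\ne i}D_{ji}.
\]
For $B\in\QQ^m$ we put $N(B)=\sum B_iN_i$. Thus $N(\one)$ is the pullback of $L$, where $\one=(1,\dots,1)$. Nefness and ampleness are tested on $\tilde E$.

\begin{proposition}\label{necessary}
If $E$ is exceptional, then $L=\OO_Y(E)|_E$ is admissible and negative.
\end{proposition}

\begin{proof}
The conormal sequence gives a surjection $L\to T^1(E)$, hence an isomorphism $L|_Z\cong T^1(E)$; see~\cite{Fr83} or~\cite[Proposition 3.2]{Tz09}. The class $N_i$ is the pullback of $\OO_Y(E_i)$. The ideal that is blown up generates a $\pi$-ample sheaf $\OO_Y(-\sum a_iE_i)$ with all $a_i>0$.
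\end{proof}

We rely on the following three theorems.

\begin{theorem}[\cite{AMPW18}; see also \cite{EV92}]\label{AN}
Let $W$ be a smooth projective variety and $D$ a reduced simple normal crossing divisor. Let $H$ be an ample $\QQ$-divisor whose fractional part is supported on $D$. Then $H^q(\Omega^p_W(\log D)(-\lceil H\rceil))=0$ for $p+q<\dim W$. Equivalently, by Serre duality,
\[
H^q\bigl(\Omega_W^p(\log D)(\lceil H\rceil-D)\bigr)=0\qquad\text{for }p+q>\dim W.
\]
\end{theorem}

\begin{theorem}[{\cite[5.4.5]{EGA}}]\label{existence}
Let $(S,\mathfrak m)$ be a complete noetherian local ring. Let $Y_n$ be proper schemes over $S/\mathfrak m^n$ with $Y_n=Y_{n+1}\otimes S/\mathfrak m^n$, carrying compatible ample line bundles. Then these schemes and bundles are induced by a projective $S$-scheme and an ample line bundle on it.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.8]{Ar69}}]\label{artin}
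Let $R$ be a normal complete noetherian local $\CC$-algebra with residue field $\CC$ and regular punctured spectrum. Then $R\cong\hat\OO_{X,x}$ for a point $x$ of an algebraic variety $X$.
\end{theorem}

\section{Description of the thickenings}

Fix a normal crossing boundary $\Delta$. Given a chart and $\beta\in\ZZ_{>0}^m$, put
\[
x^\beta=\prod_{b\le r}x_b^{\beta_{i(b)}},\qquad V_\beta=\{x^\beta=0\}\subset\CC^{d+1}.
\]
We give $V_\beta$ the restriction of the logarithmic structure~\cite{Ka89} defined by the divisor $x_1\cdots x_t=0$. Its stalk at the origin is $\OO^*\times\mathbb{N}^t$, with generators $e_b$ that map to $x_b$. So an automorphism of the logarithmic germ which preserves each branch consists of an automorphism $\varphi$ of $(V_\beta,0)$ together with units $u_1,\dots,u_t$ such that $\varphi^*x_b=u_bx_b$.

\begin{definition}
A \emph{thickening} of order $\beta$ of $(E,\Delta)$ is a logarithmic analytic space $E_\beta$ with reduction $E$ that is isomorphic near every point to $V_\beta$, by an isomorphism which reduces to a chart. The $\beta_i$ are its \emph{multiplicities}.
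\end{definition}

On $E_\beta$, the product of the $e_b$ with $i(b)=i$ is well defined up to a unit. It is therefore a frame of a line bundle $\NN_i^{-1}$, which comes with a map $\NN_i^{-1}\to\OO_{E_\beta}$. Put $\NN^\gamma=\bigotimes\NN_i^{\gamma_i}$. We call $\NN^{\one}|_E$ the \emph{normal bundle} of the thickening. For $j\ne i$ the pullback of $\NN_i^{-1}$ to $\tilde E_j$ is the ideal of $D_{ij}$. Hence, if the normal bundle is $L$, the pullback of $\NN_i$ to $\tilde E$ has class $N_i$.

For $\one\le\gamma\le\beta$ the image of $\NN^{-\gamma}\to\OO_{E_\beta}$ defines a thickening $E_\gamma$. We say that $E_\beta$ \emph{extends} $E_\gamma$. A \emph{formal thickening} is a sequence of successive extensions in which all the multiplicities tend to infinity. It determines a thickening of every order.

\begin{lemma}\label{lift}
Let $\varphi$ be an automorphism of $(V_\beta,0)$, and let $u_1,\dots,u_t$ be units with $\varphi^*x_b=u_bx_b$. Then $\varphi$ is induced by an automorphism $\Phi$ of $(\CC^{d+1},0)$ with $\Phi^*x_b=\tilde u_bx_b$ for $b\le t$, where $\tilde u_b$ lifts $u_b$.
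\end{lemma}

\begin{proof}
Choose lifts $\tilde u_b$ of the $u_b$ and put $\Phi^*x_b=\tilde u_bx_b$. For $j>t$ let $\Phi^*x_j$ be any lift of $\varphi^*x_j$. The Jacobian matrix of $\Phi$ at the origin is block triangular. One diagonal block is $\mathrm{diag}(u_b(0))$. The other is invertible, because $\varphi$ restricts to an automorphism of $\{x_1=\dots=x_t=0\}$.
\end{proof}

For $\Delta=0$ a thickening of order $\one$ is a logarithmic structure of embedding type, and the next result is due to F.~Kato~\cite{Ka96}; see also~\cite{KN94} and~\cite{Ol03}. We include the argument since we must keep track of the normal bundle.

\begin{proposition}\label{first}
Every admissible line bundle $L$ is the normal bundle of a thickening of order $\one$.
\end{proposition}

\begin{proof}
Fix an isomorphism $L|_Z\cong T^1(E)$. A chart $x$ gives a generator $\tau_x$ of $T^1(E)$, namely the image of the normal vector dual to $f=x_1\cdots x_r$. Call a pair $(x,\ell)$ adapted if $\ell$ is a frame of $L$ that restricts to $\tau_x$. Adapted pairs exist at every point. Each of them gives a local thickening $V_{\one}$ and an isomorphism of its normal bundle with $L$, under which $e_1\cdots e_r$ corresponds to $\ell^{-1}$. At a nearby point the same data again come from an adapted pair, since the factors of $f$ that become units can be absorbed into one of the other factors. It is thus enough to show that the data given by two adapted pairs at one point are uniquely isomorphic, for then they glue.

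Let $(x,\ell)$ and $(x',w^{-1}\ell)$ be adapted, with the branches numbered alike. An isomorphism is a collection of units $u_b\in\OO_E$ such that
\[
x'_b=u_bx_b\quad(b\le t),\qquad u_1\cdots u_r=w.
\]
Units with the first property exist, because $x_b$ and $x'_b$ generate the same ideal. For $b>r$ they are unique, since $x_b$ is not a zero divisor. If $r=1$ then $x_1=x'_1=0$, and $u_1=w$ is the only solution.

Let $r\ge2$. Lemma~\ref{lift} gives $\tau_{x'}=(u_1\cdots u_r)^{-1}\tau_x$. Therefore $u_1\cdots u_r\equiv w$ modulo $I_Z$. The annihilator of $x_b$ is $(\hat x_b)$, so the other choices for $u_b$ are the $u_b(1+g_b)$ with $g_b\in(\hat x_b)$. We have $I_Z=\bigoplus_b(\hat x_b)$, and $\hat x_b\hat x_c=0$ for $b\ne c$. So the change multiplies $u_1\cdots u_r$ by $1+\sum g_b$, and exactly one choice makes the product equal to $w$.
\end{proof}

Let $\Theta$ be the sheaf of logarithmic derivations of $E_{\one}$ over $\CC$. In a chart it is free of rank $d+1$, with basis $x_b\,\partial/\partial x_b$ for $b\le t$ and $\partial/\partial x_j$ for $j>t$. Let $\epsilon_i\in\ZZ^m$ be the $i$-th unit vector.

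\begin{proposition}\label{obstruction}
If $H^2(E_i,\Theta\otimes\NN^{-\beta}|_{E_i})=0$, then $E_\beta$ extends to a thickening of order $\beta+\epsilon_i$. The ideal of $E_\beta$ in any such extension is $\NN^{-\beta}|_{E_i}$.
\end{proposition}

\begin{proof}
The ideal is locally $(x^\beta)/(x^{\beta+\epsilon_i})$. It has square zero and it is canonically isomorphic to $I=\NN^{-\beta}|_{E_i}$. Extensions exist locally. By Lemma~\ref{lift} any two of them are locally isomorphic by a map which is the identity on $E_\beta$. The automorphisms of an extension which are the identity on $E_\beta$ are given by
\[
e_b\mapsto(1+g_b)e_b\quad(b\le t),\qquad x_j\mapsto x_j+g_j\quad(j>t),
\]
with arbitrary $g_b,g_j\in I$. They form the sheaf $\Theta\otimes I$ of logarithmic derivations with values in $I$. So the local extensions form a gerbe banded by $\Theta\otimes I$, and its class in $H^2(\Theta\otimes I)$ is the only obstruction to a global extension.
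\end{proof}

\section{Obstructions}

Since the components of $E$ may cross themselves, we need Theorem~\ref{AN} for boundaries whose crossings are not simple.

\begin{lemma}\label{ncAN}
Let $W$ be a smooth projective variety, $D$ a reduced normal crossing divisor and $M$ a divisor on $W$. Assume that $M+G$ is ample for a $\QQ$-divisor $G$ with $0\le G\le D$. Then
\[
H^q(\Omega^p_W(\log D)(M))=0\qquad\text{for }p+q>\dim W.
\]
\end{lemma}

\begin{proof}
Ampleness is an open condition, so we may assume that every component of $D$ has a coefficient in $G$ strictly between $0$ and $1$. Blow up the strata of $D$ in order of increasing dimension. We get $\mu\colon W'\to W$ such that $D'=\mu^{-1}(D)_{\mathrm{red}}$ has simple normal crossings and $\mu^*\Omega^1_W(\log D)=\Omega^1_{W'}(\log D')$. Let $F$ be an effective exceptional divisor with $-F$ $\mu$-ample. For small rational $\varepsilon>0$ the divisor $H=\mu^*(M+G)-\varepsilon F$ is ample, and
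\[
\lceil H\rceil-D'=\mu^*M+R,\qquad\text{where }R=\lceil\mu^*G-\varepsilon F\rceil-D'.
\]
Every component of $D'$ has a positive coefficient in $\mu^*G$. Hence $R$ is effective and exceptional, and $\mu_*\OO(R)=\OO_W$. Also
\[
R\sim K_{W'}+\lceil\mu^*G-\varepsilon F\rceil-\mu^*(K_W+D),
\]
so the higher direct images of $\OO(R)$ vanish by the relative Kawamata--Viehweg theorem. The lemma follows from Theorem~\ref{AN} and the projection formula.
\end{proof}

Let $E'$ be a union of components of $E$. For $k\ge1$ let $E'_{[k]}$ be the reduced locus of points that lie on at least $k$ branches of $E'$, and let $\nu_k\colon W_k\to E'_{[k]}$ be its normalization. Locally $W_k$ is the disjoint union of the spaces $\{x_b=0,\ b\in S\}$, where $S$ runs over the sets of $k$ branches of $E'$. In particular it is smooth. Let $D'_k\subset W_k$ be the divisor cut out by the remaining branches of $E'$.

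\begin{lemma}\label{filtration}
The sheaf $\OO_{E'}$ has a finite filtration whose quotients are the sheaves $\nu_{k*}\OO_{W_k}(-D'_k)$, $k\ge1$.
\end{lemma}

\begin{proof}
We check that pullback identifies the ideal of $E'_{[k+1]}$ in $E'_{[k]}$ with the $k$-th of these sheaves. Expand functions in the variables that define the branches of $E'$. The monomials that are nonzero on $E'_{[k]}$ are those that omit at least $k$ variables. Such a monomial vanishes on $E'_{[k+1]}$ when it omits exactly $k$. The series in the monomials that omit exactly the set $S$ are the functions on the corresponding sheet of $W_k$ that vanish on $D'_k$.
\end{proof}

The next vanishing is the main step of the construction.

\begin{proposition}\label{vanishing}
Fix a thickening of order $\one$, an index $i$ and $\beta\in\ZZ_{>0}^m$. Assume that there is $B\in\QQ^m$ such that
\begin{enumerate}
\item $B_i=\beta_i$, and $\beta_j-1\le B_j\le\beta_j$ for every $j$ such that $E_j$ meets $E_i$;
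\item $-(K_E+\Delta+N(B))$ is ample on $\tilde E_i$.
\end{enumerate}
Then $H^2(\Theta\otimes\NN^{-\beta}|_{E_i})=0$, and $H^q(\NN^{-\beta}|_{E_i})=0$ for all $q\ge1$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{filtration} to $E'=E_i$. It suffices to prove the same two vanishings on each $W_k$, after twisting by $-D'_k$. The orderings of the set $S$ form a finite \'etale cover of $W_k$, and pullback to it is injective on cohomology. So we may work on a connected component $W$ of this cover. Put $w=\dim W$. We may assume $w>0$.

On $W$ we have the reduced normal crossing divisor
\[
D=D'+\sum_{j\ne i}D_j+\sum_l\Delta_l|_W,
\]
where $D'$ is the pullback of $D'_k$ and $D_j$ is the preimage of $E_j$. For $j\ne i$ we have $N_j|_W=D_j$. Repeated adjunction gives $(K_E+\sum\Delta_l)|_W=K_W+D$. The vector fields $x_b\,\partial/\partial x_b$, $b\in S$, restrict to sections of $\Theta|_W$ that do not depend on the chart. Thus there is an exact sequence
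\[
0\to\OO_W^{\oplus k}\to\Theta|_W\to T_W(-\log D)\to0.
\]

Let $\mathcal F=\NN^{-\beta}|_W(-D')$ and choose a divisor $M$ with $\OO_W(M)=\mathcal F(-K_W-D)$. Then
\[
\mathcal F=\Omega^w_W(\log D)(M),\qquad T_W(-\log D)\otimes\mathcal F=\Omega_W^{w-1}(\log D)(M).
\]
Put
\[
G=D'+\sum_{j\ne i}(\beta_j-B_j)D_j+\sum_l(1-\delta_l)\Delta_l|_W.
\]
By (1) we have $0\le G\le D$ and
\[
M+G\equiv-(K_E+\Delta+N(B))|_W.
\]
This is ample by (2), because $W$ is finite over $\tilde E_i$. Lemma~\ref{ncAN} gives $H^q(\mathcal F)=0$ for $q\ge1$ and $H^2(T_W(-\log D)\otimes\mathcal F)=0$. By the exact sequence, $H^2(\Theta|_W\otimes\mathcal F)=0$.
\end{proof}

It remains to add the components in an order for which the proposition applies at every step.

\begin{theorem}\label{extension}
Let $L$ be admissible, and let $a\in\ZZ^m_{>0}$ and $A\in\QQ^m$ satisfy:
\begin{enumerate}
\item $N(A)-K_E-\Delta-sN(a)$ is ample for every rational $s>0$;
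\item $a_iA_j\le a_j(A_i+1)$ whenever $E_i$ meets $E_j$.
\end{enumerate}
Put $\alpha_i=\max\{1,\lfloor-A_i\rfloor+1\}$. Then every thickening $E_\alpha$ with normal bundle $L$ extends to a formal thickening. Every line bundle on $E_\alpha$ extends to this formal thickening, and for a line bundle on the latter every trivialization over $E_\alpha$ extends.
\end{theorem}

\begin{proof}
For each index $i$ and each integer $k\ge\alpha_i$ put
\[
s(i,k)=\frac{k+A_i}{a_i}.
\]
These numbers are positive since $\alpha_i>-A_i$, and only finitely many lie below a given bound. List the pairs $(i,k)$ so that $s(i,k)$ does not decrease, breaking ties arbitrarily. Start from $\alpha$, and at the pair $(i,k)$ raise the $i$-th multiplicity from $k$ to $k+1$. All the multiplicities then tend to infinity.

Let $\beta$ be the vector reached just before the pair $(i,k)$. Put $s=s(i,k)$ and $B=sa-A$. We check the assumptions of Proposition~\ref{vanishing}. The ampleness is (1), and $B_i=k=\beta_i$. Let $j\ne i$ be such that $E_j$ meets $E_i$. The pair $(j,\beta_j)$ comes later in the list, so $s\le s(j,\beta_j)$. This says that $B_j\le\beta_j$. For the lower bound there are three cases.
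\begin{itemize}
\item If $\beta_j>\alpha_j$, then the pair $(j,\beta_j-1)$ came earlier, and so $B_j\ge\beta_j-1$.
\item If $\beta_j=\alpha_j$ and $A_j\le0$, then $B_j>-A_j\ge\lfloor-A_j\rfloor=\beta_j-1$.
\item If $\beta_j=\alpha_j$ and $A_j>0$, then $\beta_j=1$. By (2) we have $s\ge(1+A_i)/a_i\ge A_j/a_j$, and so $B_j\ge0$.
\end{itemize}

Propositions~\ref{vanishing} and~\ref{obstruction} now give an extension at every step. The ideal $I$ of each step has $H^1(I)=H^2(I)=0$. The obstruction to lifting a line bundle lies in $H^2(I)$, and the obstruction to lifting a trivialization lies in $H^1(I)$. This proves the last assertion.
\end{proof}

\section{Exceptional divisors}

We now pass from formal thickenings to varieties, by a standard argument.

\begin{proposition}\label{algebraize}
Suppose that $E$ has a formal thickening such that $\NN^{-a}|_E$ is ample for some $a\in\ZZ^m_{>0}$. Then $E$ is exceptional. One can take $X$ and $Y$ projective, with the divisors $\sum\beta_iE_i\subset Y$ compatibly isomorphic to the spaces $E_\beta$. In particular $\OO_Y(E)|_E\cong\NN^{\one}|_E$.
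\end{proposition}

\begin{proof}
Write $\OO(n)=\NN^{-na}$. The bundle $\OO(1)$ is ample on every $E_\beta$, so these spaces are projective schemes.

\textbf{Step 1.} We construct a regular scheme. There are exact sequences
\[
0\to\OO(k+n)|_{E_a}\to\OO(k)|_{E_{(n+1)a}}\to\OO(k)|_{E_{na}}\to0.
\]
Choose $k>0$ such that $\OO(k)|_{E_a}$ is globally generated and $H^1(E_a,\OO(j))=0$ for $j\ge k$. Then there are compatible sections $f_0,\dots,f_h$ that generate $\OO(k)$ on every $E_{na}$. The map $\OO(k)\to\OO$ turns them into functions, which generate the ideal of $E_{ka}$.

Let $S=\CC[[z_0,\dots,z_h]]$, with maximal ideal $\mathfrak m$, and send $z_j$ to $f_j$. The schemes $Y_n=E_{nka}$ then satisfy the assumptions of Theorem~\ref{existence}. We obtain a projective $S$-scheme $Y'$ whose reduced closed fiber is $E$. By Lemma~\ref{lift} the local models at a point of $E$ can be chosen compatibly in all orders. So the completed local rings of $Y'$ at its closed points are power series rings in $d+1$ variables. Hence $Y'$ is regular. It is connected because $E$ is. Moreover $\mathfrak m\OO_{Y'}=\OO_{Y'}(-k\sum a_iE_i)$ is invertible and ample.

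\textbf{Step 2.} We contract $E$. There is a proper morphism from $Y'$ to the blow up of $\mathfrak m$ in $\Spec S$. It pulls back the tautological bundle to the ample bundle $\mathfrak m\OO_{Y'}$, so it is finite. Therefore $Y'\setminus E$ is finite over the punctured spectrum of $S$.

The ring $R=H^0(\OO_{Y'})$ is finite over $S$, and it is a normal complete local domain. By Stein factorization $Y'\to\Spec R$ is an isomorphism over the punctured spectrum. For large $n$ the algebra $\bigoplus_{j\ge0} H^0(\mathfrak m^{nj}\OO_{Y'})$ is generated in degree one. So $Y'$ is the blow up of the ideal $J=H^0(\mathfrak m^n\OO_{Y'})$, which is primary to the maximal ideal of $R$.

\textbf{Step 3.} By Theorem~\ref{artin} we have $R=\hat\OO_{X,x}$, and $J$ comes from an ideal on $X$ with zero set $\{x\}$. Let $Y$ be its blow up. Blowing up commutes with flat base change, so $Y\times_X\Spec R=Y'$. Hence $Y$ has the required infinitesimal neighborhoods. After shrinking $X$, it is normal and $Y$ is smooth. Finally take a projective closure of $X$ and resolve its singularities other than $x$.
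\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The condition is necessary by Proposition~\ref{necessary}. Conversely let $L$ be admissible with $-N(a)$ ample. Proposition~\ref{first} gives a thickening of $(E,\Delta)$ of order $\one$ with normal bundle $L$. Take $A=0$ in Theorem~\ref{extension}, so that $\alpha=\one$. Condition (1) holds because the sum of a nef class and an ample class is ample, and (2) is clear. Now apply Proposition~\ref{algebraize}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
If $E$ is a divisor in a smooth variety, then it has thickenings of every order. For the converse take $\Delta=0$ and $A=-\lambda a$ in Theorem~\ref{extension}. Then $\alpha_i=\lfloor\lambda a_i\rfloor+1$. Condition (1) holds as before, and (2) holds because $a_iA_j=a_jA_i$. Proposition~\ref{algebraize} shows that $E$ is exceptional.

If all $\lambda a_i<1$, then $\alpha=\one$ and the thickening exists by Proposition~\ref{first}. If $-L$ and $-(K_E+L)$ are ample, take $a=\one$ and $\lambda$ slightly smaller than $1$.
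\end{proof}

\section{Calabi--Yau and Fano varieties.}

When the construction starts from a thickening of order $\one$, the canonical class of $Y$ near $E$ is determined by its restriction to $E$. The next lemma is the counterpart of~\cite[Proposition 9]{Ko11}, where $-L$ is assumed ample.

\begin{lemma}\label{trivial}
Let $\pi\colon Y\to X$ be obtained from Theorem~\ref{extension} with $\alpha=\one$ and from Proposition~\ref{algebraize}. A line bundle $\mathcal L$ on $Y$ that is trivial on $E$ is trivial over a neighborhood of $x$.
\end{lemma}

\begin{proof}
By Theorem~\ref{extension} a trivialization over $E$ extends compatibly to all the $E_\beta$. By the theorem on formal functions it is the restriction of a section of $\mathcal L$ over a neighborhood of $x$. The zero set of this section misses $E$, and $\pi$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{canonical}]
The necessity in both parts follows from Proposition~\ref{necessary} and the adjunction formula $\omega_Y(E)|_E=\omega_E$.

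(1) Suppose that $\omega_E^n\cong\OO_E$ with $n>0$, and that $E$ has a negative admissible bundle. Construct $Y$ as in the proof of Theorem~\ref{main}. By Lemma~\ref{trivial}, after shrinking $X$ there is an $n$-canonical form on $Y$ whose divisor is $-nE$. So $nK_X$ is Cartier and $K_Y+E=\pi^*K_X$. The pair $(Y,E)$ is log canonical, hence so is $X$.

(2) Take $L=\omega_E$. If $-(K_E+\Delta)$ is nef, construct $Y$ as in the proof of Theorem~\ref{main}. If $a_i\le 2a_j$ for all components that meet, use Theorem~\ref{extension} with $\Delta=0$ and $A=\one$. Then $N(A)-K_E=0$, both conditions hold, and again $\alpha=\one$. In either case $\omega_Y|_E=\omega_E\otimes L^{-1}$ is trivial. By Lemma~\ref{trivial}, $\omega_Y$ is trivial over a neighborhood of $x$. Thus $K_X$ is Cartier and $K_Y=\pi^*K_X$. The point $x$ is canonical, hence Cohen--Macaulay, and therefore Gorenstein.
\end{proof}

If $-K_E$ is ample, then Theorem~\ref{extension} also applies when $N(a)$ is numerically trivial. This gives an analogue of Winters' existence theorem for degenerations of curves~\cite{Wi74}. For $a=\one$ and $E$ with simple normal crossings it is the smoothing theorem of Tziolas~\cite{Tz09}.

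\begin{theorem}\label{fibers}
Assume that $-K_E$ is ample, and let $a\in\ZZ^m_{>0}$. There is a regular scheme, flat and projective over $\CC[[z]]$, whose special fiber has reduction $E$ and multiplicities $a_i$, if and only if $N(a)\equiv0$ for some admissible line bundle.
\end{theorem}

\begin{proof}
If the scheme exists, take the normal bundle of $E$. Conversely suppose that $N(a)\equiv0$. Proposition~\ref{first} and Theorem~\ref{extension}, with $A=0$, give a formal thickening.

We claim that every numerically trivial line bundle $P$ on $E$ is trivial. Apply Lemma~\ref{filtration} with $E'=E$. On $W_k$ we have $P-D'_k\equiv K_{W_k}-K_E$. So Kodaira vanishing gives $H^q(E,P)=0$ for $q>0$, and likewise for $\OO_E$. Hence $h^0(P)=\chi(P)=\chi(\OO_E)=1$. On each component a section of $P$ vanishes everywhere or nowhere. Since $E$ is connected, the claim follows.

Thus $\NN^{-a}|_E$ is trivial. By Theorem~\ref{extension} a trivialization extends to the formal thickening, and so does an ample line bundle on $E$. The trivialization gives a function $z$ such that $z^n$ generates the ideal of $E_{na}$. Apply Theorem~\ref{existence} to the schemes $E_{na}$ over $\CC[[z]]$. The result is regular, as in Step 1 of Proposition~\ref{algebraize}. The divisor of $z$ on it is $\sum a_iE_i$, so it is flat.
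\end{proof}

\section{Examples.}

We give a log canonical example, a crepant example and a surface that is not exceptional. If two smooth branches are glued along $Z$, then $T^1(E)$ is the product of the two normal bundles of $Z$~\cite{Fr83}.

\begin{example}
Let $D\subset\PP^2\times\PP^2$ be a very general K3 surface cut out by forms of bidegrees $(1,1)$ and $(2,2)$~\cite{We88}. The two hyperplane classes $P$ and $Q$ are ample and generate its Picard group. The projections are double covers. Their involutions $\iota_1$ and $\iota_2$ fix $P$ and $Q$ respectively, and satisfy $\iota_1^*Q=4P-Q$ and $\iota_2^*P=4Q-P$. So $\varphi=\iota_1\circ\iota_2$ has infinite order, and
\[
\varphi^*Q=15Q-4P,\qquad(\varphi^{-1})^*P=15P-4Q.
\]

The bundle $\PP(\OO_D\oplus\OO_D(P))$ has disjoint sections with normal bundles $-P$ and $P$. Blow up a smooth curve of class $P+Q$ in the second one. We obtain $p\colon\tilde E\to D$ with disjoint sections $D_1$ and $D_2$, whose normal bundles are $-P$ and $-Q$, and with $K_{\tilde E}+D_1+D_2\sim0$. Glue $D_1$ to $D_2$ by $\varphi$. The result is an irreducible normal crossing threefold $E$. Since $\varphi$ preserves the $2$-form of $D$, the bundle $\omega_E$ is torsion.

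The class $H=15p^*(P+Q)+18(D_1+D_2)$ restricts to $P+\varphi^*Q$ on $D_1$ and to $(\varphi^{-1})^*P+Q$ on $D_2$. Every class close to $H$ has the form $p^*U+c_1D_1+c_2D_2$ with $U$ ample and $c_1,c_2>0$, and it is ample on $D_1$ and $D_2$. Such a class is nef, so $H$ is ample. It descends to a line bundle $L^{-1}$ on $E$ with $L|_Z\cong T^1(E)$. By Theorem~\ref{canonical}, $E$ is the exceptional divisor of a resolution of an isolated log canonical fourfold singularity.
\end{example}

\begin{example}
The del Pezzo surface $D$ of degree $6$ is a hyperplane section both of $E_1=(\PP^1)^3$ and of the flag threefold $V$. Let $H_1$ and $H_2$ be their hyperplane classes. Let $E_2$ be the blow up of $V$ along a smooth curve in $|-3K_D|$, with exceptional divisor $F$, and put $E=E_1\cup_DE_2$. The normal bundles of $D$ are $-K_D$ and $2K_D$, so $\omega_E$ is admissible. The class $-K_E$ restricts to $H_1$ and $H_2$ and is nef. For $a=(2,3)$ the class $-N(a)$ is $H_1$ on $E_1$ and $4H_2-F$ on $E_2$. The latter is ample because the curve is cut out by cubics. By Theorem~\ref{canonical}, $E$ is the exceptional divisor of a crepant resolution of an isolated Gorenstein fourfold singularity.
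\end{example}

\begin{example}
Let $D\subset\PP^2$ be a smooth quintic, so that $\omega_D=\OO_D(2)$. Cover $D$ by two affine open sets, and let $\eta$ be a cocycle whose class in $H^1(\OO_D(1))$ is not zero. Regard $\eta$ as a function on the total space of $\OO_D(-1)$ that is linear on the fibers. Glue the formal neighborhoods of the zero section over the two open sets by $v\mapsto(1+\eta(v))v$. Proposition~\ref{algebraize} gives a smooth projective surface $E_2\supset D$ with this formal neighborhood, and a contraction $\rho$ of $D$.

A section $\sigma$ of $I_D/I_D^2=\OO_D(1)$ lifts to $I_D/I_D^3$ if and only if $\eta\sigma=0$ in $H^1(\omega_D)$. By Serre duality some $\sigma$ does not lift.

Let $E=\PP^2\cup_DE_2$. Let $H$ be a sufficiently ample divisor on $\rho(E_2)$. The bundles $\OO_{\PP^2}(4)$ and $\OO_{E_2}(-4D-\rho^*H)$ glue to an admissible bundle $L$. For $a=(6,1)$ the class $-N(a)$ is $\OO(1)$ on $\PP^2$ and $\rho^*H-D$ on $E_2$. So $E$ is projective and $L$ is negative.

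Nevertheless $E$ is not a divisor in any smooth threefold. Suppose that it is, and let $I$ be the ideal of $\PP^2$ there. Then $I\OO_{E_2}=I_D$, and so $I/I^2=\OO_{\PP^2}(1)$. Every $\sigma$ extends to a section of $I/I^2$, and this section lifts to $I/I^3$ because $H^1(\OO_{\PP^2}(2))=0$. Restricting to $E_2$ we get a lift of $\sigma$ to $I_D/I_D^3$, which is a contradiction.
\end{example}

\end{document}
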